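\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{cite}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathcal C}
\newcommand{\ii}{\mathbf i}
\newcommand{\eps}{\varepsilon}

\title{The Asymptotic Rate of Perfect Hash Codes over All Superquadratic Alphabets via Poisson Comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A code over $b$ symbols is a \emph{$(b,k)$-hash code} if any $k$ of its words take $k$ different values in some coordinate. Let $R_{b,k}$ be the largest asymptotic rate of such codes. The classical bounds place $(k-1)R_{b,k}$ between $\log(b/k^2)$ and $\log b$. We prove that the lower bound, which comes from random coding, is asymptotically exact: for every fixed $\eps>0$,
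\[
 R_{b,k}=(1+o(1))\,\frac{\log(b/k^2)}{k}\qquad(k\to\infty),
\]
uniformly over all $b\ge k^{2+\eps}$. No linearity is assumed, and there is no upper restriction on $b$. The proof hides a codeword, samples many other codewords that agree with it on random coordinates, and resamples the hidden word. A comparison with a Poisson channel shows that the resampled words produce their collisions in almost disjoint sets of coordinates, unless the code has one of two structures that yield collisions directly.
\end{abstract}

\section{Introduction}

Write $[b]:=\{1,\ldots,b\}$. A code $\C\subseteq[b]^n$ is a \emph{$(b,k)$-hash code} if, whenever $x_1,\ldots,x_k\in\C$ are distinct, the symbols $x_1(i),\ldots,x_k(i)$ are distinct for some $i\in[n]$. The coordinates of such a code form a perfect hash family. Let $T_{b,k}(n)$ be the largest size of a $(b,k)$-hash code of length $n$, and put
\[
 R_{b,k}:=\limsup_{n\to\infty}\frac1n\log T_{b,k}(n).
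\]
All logarithms are natural.

The problem of determining $R_{b,k}$ goes back to Fredman and Koml\'os \cite{FK84} and to K\"orner and Marton \cite{KM88}, and it is closely tied to zero-error list decoding \cite{Elias88}. The case $b=k=3$ is the trifference problem. For all parameters, the basic question is whether structured codes can do substantially better than random ones. We answer this question for large $k$ when the alphabet is polynomially larger than the birthday threshold $k^2$.

\subsection{Classical Bounds and Recent Progress}

Write $b^{\underline j}:=b(b-1)\cdots(b-j+1)$. Random selection followed by deletion \cite{FK84,KM88} gives
\begin{equation}\label{eq:random}
 R_{b,k}\ge\frac1{k-1}\log\frac1{1-b^{\underline k}/b^k}\ge\frac1{k-1}\log\frac{2b}{k^2}.
\end{equation}
In the other direction, K\"orner and Marton \cite{KM88} extended the Fredman--Koml\'os bound to
\begin{equation}\label{eq:km}
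 R_{b,k}\le\min_{0\le j\le k-2}\frac{b^{\underline{j+1}}}{b^{j+1}}\log\frac{b-j}{k-j-1}.
\end{equation}
Refinements were obtained by Guruswami and Riazanov \cite{GR22} and by Della Fiore, Costa, and Dalai \cite{DCD22}, and linear codes are treated in \cite{DD24}. When $b\ge k^2$ and $k$ is large, \eqref{eq:km} is much weaker than the Singleton-type bound
\begin{equation}\label{eq:singleton}
 R_{b,k}\le\frac{\log b}{k-1};
\end{equation}
see Blackburn and Wild \cite{BW98}. For $b=k^\alpha$ with $\alpha>2$, the bounds \eqref{eq:random} and \eqref{eq:singleton} differ asymptotically by the factor $\alpha/(\alpha-2)$.

Recent work has shown that \eqref{eq:random} is not exact. For trifferent codes, Han, Sun, and Ge \cite{HSG26} gained a factor $\sqrt n$ over the K\"orner--Marton construction, and proposed the study of exponential rates and of more general hash codes. The base of the exponential was then raised in \cite{YZ26,BK26,SG26}, while Girardi, Della Fiore, Lami, and Dalai \cite{GDLD26} proved that $R_{3,3}<\log(3/2)$. Following Xing and Yuan \cite{XY23}, Li and Shi \cite{LS26} showed that random coding can be beaten for every $b=k\ge3$.

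Alphabets larger than $k^2$ are a natural place to look for a gain by a constant factor. Indeed, let $b\approx k^\alpha$ be a square prime power, where $\alpha>2$, and consider codes of relative distance $1-1/k$. Random coding gives the rate $(\alpha-1+o(1))(\log k)/k$, whereas algebraic-geometry codes \cite{TVZ82} reach the Singleton value $(\alpha+o(1))(\log k)/k$.

\subsection{Main Results}

We show that no such gain is possible for perfect hashing.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is a $k_0$ such that, for all $k\ge k_0$ and all $b\ge k^{2+\eps}$,
\[
 \frac1k\log\frac b{k^2}\le R_{b,k}\le\frac{1+\eps}k\log\frac b{k^2}.
\]
\end{theorem}

For instance, $R_{k^3,k}\sim(\log k)/k$ and $R_{k^4,k}\sim2(\log k)/k$, where \eqref{eq:singleton} gives the constants $3$ and $4$. The theorem says nothing new about $b=k$, and in particular it does not improve the bounds for trifferent codes.

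The upper bound follows from a stronger, bipartite statement. We say that two disjoint sets of words $\mathcal X,\mathcal Y$ \emph{collide} in coordinate $i$ if $x(i)=y(i)$ for some $x\in\mathcal X$ and $y\in\mathcal Y$.

\begin{theorem}\label{thm:collide}
Fix $\alpha>2$ and $\beta>\alpha-2$. Let $k$ be sufficiently large, let $b\le k^\alpha$, and let $n$ be sufficiently large in terms of $k$. Then every code $\C\subseteq[b]^n$ with $|\C|\ge k^{\beta n/k}$ contains two disjoint sets, each of at most $k/2$ words, that collide in all $n$ coordinates.
\end{theorem}

\subsection{Organization}

Section~\ref{sec:setup} states the key proposition and explains how it is proved. Section~\ref{sec:estimates} derives two estimates for a hypothetical counterexample. Section~\ref{sec:poisson} uses them to carry out the Poisson comparison. Section~\ref{sec:proof} completes the proofs of both theorems, and Section~\ref{sec:conclusion} gives two consequences and some open problems.

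\section{Efficient Pairs and Proof Strategy}\label{sec:setup}

\subsection{Preliminaries}

We write $H$, $I$, and $D$ for entropy, mutual information, and relative entropy. A \emph{cell} is an element of $[n]\times[b]$, and a word $y$ is identified with its $n$ cells $(i,y(i))$. For a distribution $\pi$ on words and a cell $c$, let $\pi(c)$ be the probability that a word drawn from $\pi$ contains $c$. Thus $\sum_c\pi(c)=n$. Put
\[
 H_\infty(\pi):=-\log\max_y\pi(\{y\}),\qquad
 \bar h(\pi):=-\frac1n\sum_c\pi(c)\log\pi(c)\in[0,\log b].
\]

Let $y$ be a random word and let $V$ be a discrete random variable. Take uniform coordinates $i_1,i_2,\ldots$, independent of each other and of $(y,V)$. The cells $(i_l,y(i_l))$ are called \emph{pins}, and $\Pi_j$ denotes the sequence of the first $j$ pins. Define
\[
 h_V(j):=H\bigl(y(i_{j+1})\mid i_{j+1},\Pi_j,V\bigr)\in[0,\log b],
\]
and write $h(j)$ when $V$ is constant. Since conditioning reduces entropy, $h_V(j)$ does not increase when $j$ grows or when $V$ is refined. The chain rule gives
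\begin{equation}\label{eq:chain}
 I(\Pi_j;V)=\sum_{l=0}^{j-1}\bigl(h(l)-h_V(l)\bigr)\le j\bigl(h(0)-h_V(j)\bigr).
\end{equation}

We also need the pigeonhole argument behind \eqref{eq:singleton}.

\begin{lemma}\label{lem:pigeon}
Let $f_1,\ldots,f_J$ be maps on a finite set $\mathcal D$, each taking at most $B$ values. If $|\mathcal D|>JB$, then there are $z\in\mathcal D$ and $z_1,\ldots,z_J\in\mathcal D\setminus\{z\}$ with $f_j(z_j)=f_j(z)$ for all $j$.
\end{lemma}

\begin{proof}
For each $j$, at most $B$ elements are alone in their fibre under $f_j$.
\end{proof}

\subsection{Efficient Pairs}

The sets in Theorem~\ref{thm:collide} will be assembled from pieces that produce many collisions per word.

\begin{definition}
A pair $(\mathcal X,\mathcal Y)$ of disjoint nonempty sets of words is \emph{$(\ell,\eps)$-efficient} if the two sets collide in at least $(1-\eps)\ell(|\mathcal X|+|\mathcal Y|)$ coordinates.
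\end{definition}

\begin{proposition}\label{prop:key}
Fix $\alpha>2$, $\beta>\alpha-2$, and $0<\eps<1/2$. Let $k$ be sufficiently large, let $b\le k^\alpha$, and let $\ell$ be a sufficiently large multiple of $k!$. Then every code $\C\subseteq[b]^{k\ell}$ with $|\C|\ge k^{\beta\ell}$ contains an $(\ell,\eps)$-efficient pair.
\end{proposition}

From here until the end of the proof of Proposition~\ref{prop:key}, we assume that $\C$ satisfies its hypotheses but \emph{contains no $(\ell,\eps)$-efficient pair}. Set $n=k\ell$ and
\begin{equation}\label{eq:parameters}
\begin{gathered}
 \delta=\frac{\min\{\beta-\alpha+2,\,1\}}{10},\qquad s=\lceil k^{1-\delta}\rceil,\qquad m=\frac\ell s,\qquad p=\frac mn=\frac1{ks},\\
 M=k^{\alpha-2+\delta},\qquad\Lambda=\delta\ell\log k.
\end{gathered}
\end{equation}
Then $m$ is an integer, $pb\le M$, and $\log|\C|\ge\ell\log M+9\Lambda$. A distribution $\pi$ on $\C$ is called \emph{large} if
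\[
 H_\infty(\pi)\ge\ell\log M+\Lambda.
\]
Asymptotic notation refers to $k\to\infty$, with $\ell$ always sufficiently large in terms of $k$. Implied constants may depend on $\alpha,\beta,\eps$.

\subsection{Proof Strategy}

Draw a hidden word $y$ from a suitable distribution on $\C$. Then draw $s$ codewords $X=(x_1,\ldots,x_s)$, each conditioned to agree with $y$ on $m$ random coordinates. In total, $y$ has $\ell$ planted agreements with $X$. Now resample $y$ from its conditional law given $X$, independently $r$ times, where $s\ll r\ll k$. This is a form of dependent random choice \cite{FS11}. If the agreements of the $r$ copies occupy almost disjoint sets of coordinates, we have an efficient pair.

The difficulty is that $X$ may reveal where the agreements lie, so that all the copies use the same few coordinates. For example, suppose that each symbol has a component taking far more than $k$ values, and that $X$ determines this component throughout $y$. The agreements are then confined to the rare coordinates in which it matches some $x_v$. Large alphabets leave ample room for such structure.

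We therefore compare $X$ with an ideal observation, in which cells of $y$ are hidden among independent Poisson decoys. The ideal observation is analysed by the planted second-moment method of Mossel, Niles-Weed, Sun, and Zadik \cite{MNSZ22}. We pass from it to $X$ one word at a time, as in Lindeberg's method \cite{KoM11}, and we use random pins to control correlations, as in \cite{Mon08,RT12}. The replacement could fail if the marginals of $y$ became very concentrated after a little conditioning. The second-moment bound could fail if many projections of the code were too small. The next section shows that each of these obstructions would itself produce an efficient pair.

\section{Marginal and Projection Estimates}\label{sec:estimates}

\subsection{Popular Cells}

The first estimate applies an own-subset argument, in the spirit of \cite{EFF85}, to whole groups of words.

\begin{lemma}\label{lem:popular}
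If $\pi$ is large and $0<t\le1$, then
\[
 \sum_{c:\,\pi(c)\ge t}\pi(c)\le\frac{20\ell}\eps\max\Bigl\{1,\frac1{tM}\Bigr\}.
\]
\end{lemma}

\begin{proof}
Let $\Sigma=\{c:\pi(c)\ge t\}$, write the sum as $a\ell$, and suppose that the inequality fails. Then $a>20/\eps$ and $|\Sigma|\le a\ell/t\le a^2\ell M$. Put $r=\lfloor a/4\rfloor\ge a/5$ and $u=\lceil\eps r/2\rceil\le\eps r$.

A word drawn from $\pi$ has on average $a\ell$ cells in $\Sigma$, and never more than $n$. Hence it has at least $a\ell/2\ge2r\ell$ such cells with probability at least $1/k$. For each such word, choose $2r$ consecutive intervals of coordinates, starting at $1$, each containing exactly $\ell$ of its cells in $\Sigma$. There are at most $n^{2r}$ choices of intervals. Thus one choice is shared by a set $\C'$ of words with
\[
 |\C'|\ge\frac{e^{H_\infty(\pi)}}{kn^{2r}}\ge M^\ell e^{\Lambda/2}.
\]
Among these intervals, select $r$ intervals $I_1,\ldots,I_r$ that each carry at most $|\Sigma|/r\le(50M/\eps)u\ell$ cells of $\Sigma$.

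For a $u$-subset $\mathcal X$ of $\C'$, let $f_j(\mathcal X)$ be the set of cells of $\Sigma$ over $I_j$ that belong to some word of $\mathcal X$. This set has at most $u\ell$ elements, so $f_j$ takes at most $(50eM/\eps)^{u\ell}$ values. On the other hand, $e^{\Lambda/2}=k^{\delta\ell/2}$, and therefore
\[
 \binom{|\C'|}u\ge\Bigl(\frac{|\C'|}u\Bigr)^u>r\Bigl(\frac{50eM}\eps\Bigr)^{u\ell}.
\]
Lemma~\ref{lem:pigeon} gives $u$-subsets $\mathcal X$ and $\mathcal X_j\ne\mathcal X$ with $f_j(\mathcal X_j)=f_j(\mathcal X)$ for $j\in[r]$. Choose $y_j\in\mathcal X_j\setminus\mathcal X$. Then $\{y_j\}$ collides with $\mathcal X$ in at least $\ell$ coordinates of $I_j$. Consequently $\mathcal X$ and $\{y_1,\ldots,y_r\}$ collide in at least $r\ell\ge(1-\eps)(u+r)\ell$ coordinates. They form an efficient pair, a contradiction.
\end{proof}

We use this estimate through a convex potential. Define
\[
 \varphi(t):=\Bigl(t+\frac1M\Bigr)\log(1+Mt)-t,\qquad\Phi(\pi):=\sum_c\varphi(\pi(c)).
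\]
Note that $0\le\varphi(t)\le t\log(1+Mt)$ and $\varphi''(t)=1/(t+1/M)$.

\begin{lemma}\label{lem:potential}
Every large distribution $\pi$ satisfies $\Phi(\pi)=O(\ell\log k)$.
\end{lemma}

\begin{proof}
We have
\[
 \Phi(\pi)\le\int_0^1\Bigl(\sum_{c:\,\pi(c)\ge t}\pi(c)\Bigr)\frac{M}{1+Mt}\,dt.
\]
The integrand is at most $nM$, and by Lemma~\ref{lem:popular} it is also at most $20\ell/(\eps t)$. Splitting the integral at $t=1/(kM)$ gives $\Phi(\pi)\le\ell+(20\ell/\eps)\log(kM)$.
\end{proof}

\subsection{Random Projections}

For a distribution $\rho$ on $\C$, a word $y$, and a sequence $\ii$ of coordinates, let $\rho[y;\ii]$ be the $\rho$-measure of the words that agree with $y$ at every entry of $\ii$. Let $y\sim\rho$ and, independently, let $\ii$ consist of $L$ independent uniform coordinates, where $L$ is Poisson with mean $\ell$. Define
\begin{equation}\label{eq:psi}
 \Psi(\rho):=\E\log\E_{y'\sim\rho}(1+M)^{|\{j:\,y'(i_j)=y(i_j)\}|}
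 =\E\log\sum_{F\subseteq[L]}\rho[y;\ii_F]\,M^{|F|},
\end{equation}
where $\ii_F$ is the subsequence indexed by $F$. Trivially $\Psi(\rho)\le\ell\log(1+M)$.

\begin{lemma}\label{lem:projection}
Uniformly over large distributions $\rho$, we have $\Psi(\rho)=o(\ell\log k)$.
\end{lemma}

\begin{proof}
Fix $0<\gamma<\eps/4$, and put $\ell'=\ell+\ell^{2/3}$. Call a pair $(y,\ii)$ \emph{dense} if $\rho[y;\ii]M^{|\ii|}\ge\rho[y;\ii']M^{|\ii'|}$ for every prefix $\ii'$ of $\ii$, including the empty one. Here $|\ii|$ denotes the length. We claim that, for large $k$ and each integer $t\in[\gamma\ell,\ell']$,
\begin{equation}\label{eq:dense}
 \mathbb P\bigl((y,\ii)\text{ is dense}\bigr)\le e^{-2\ell}
 \qquad\text{for independent $y\sim\rho$ and uniform $\ii\in[n]^t$.}
\end{equation}

Suppose that this fails for some $t$. Put $d=\lfloor\gamma\ell\rfloor$ and $J=\lceil4/\eps\rceil$. Let $q$ be the largest integer with $t+(q-1)d\le\ell'$, so that $1\le q\le2/\gamma$. An \emph{arm} is a sequence of coordinates $\ii_0\ii_1\cdots\ii_q$ with $|\ii_0|=t-d$ and $|\ii_j|=d$ for $j\ge1$. Its length lies between $(1-\gamma)\ell$ and $\ell'$. The arm is \emph{good for $y$} if $(y,\ii_0\ii_j)$ is dense for every $j\in[q]$.

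Choose $y\sim\rho$ and $J$ independent uniform arms. By two applications of Jensen's inequality, all the arms are good for $y$ with probability at least $e^{-2qJ\ell}$. The arms have at most $2J\ell$ entries in total. Hence the probability that at least $\gamma\ell$ entries repeat an earlier entry is at most
\[
 2^{2J\ell}(2J/k)^{\gamma\ell}\le\tfrac12e^{-2qJ\ell}
\]
for large $k$. We may therefore fix $J$ arms with fewer than $\gamma\ell$ repeats that are all good for every word in a subset $\C'$ of the support of $\rho$, where $\rho(\C')\ge\frac12e^{-2qJ\ell}$. As $\rho$ is large, $|\C'|>JM^{\ell'}$.

Consider one of these arms. Every $y\in\C'$ satisfies
\[
 \rho[y;\ii_0\ii_1]\ge M^{-t},\qquad\rho[y;\ii_0\ii_j]\ge M^{-d}\rho[y;\ii_0]\quad(j\in[q]).
\]
Thus the words of $\C'$ have at most $M^t$ restrictions to $\ii_0\ii_1$. Once the restriction to $\ii_0$ is given, they have at most $M^d$ restrictions to each $\ii_j$. So they have at most $M^{\ell'}$ restrictions to the arm. By Lemma~\ref{lem:pigeon}, some $y\in\C'$ agrees on the $j$-th arm with a word $y_j\ne y$, for each $j\in[J]$. The sets $\{y\}$ and $\{y_1,\ldots,y_J\}$ collide in at least
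\[
 J(1-\gamma)\ell-\gamma\ell\ge(1-\eps)(J+1)\ell
\]
coordinates. This contradiction proves \eqref{eq:dense}.

Now return to \eqref{eq:psi}. By \eqref{eq:dense} and a union bound over at most $2^{\ell'}$ subsets, the following event has probability $1-o(1)$: we have $L\le\ell'$, and no pair $(y,\ii_F)$ with $|F|\ge\gamma\ell$ is dense. A set $F$ that maximizes $\rho[y;\ii_F]M^{|F|}$ always gives a dense pair. So on this event the sum in \eqref{eq:psi} is at most $2^{\ell'}M^{\gamma\ell}$. Outside the event it is at most $(1+M)^L$, which contributes $o(\ell\log k)$ by the Cauchy--Schwarz inequality. Hence $\Psi(\rho)\le(\gamma\alpha+o(1))\ell\log k$, and $\gamma$ was arbitrary.
\end{proof}

\section{Regularization and Poisson Comparison}\label{sec:poisson}

\subsection{A Regular Distribution}

We first choose the law of the hidden word so that a small amount of information cannot move its marginals far.

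\begin{lemma}\label{lem:regular}
There is a distribution $\mu$ on $\C$ with $H_\infty(\mu)\ge\ell\log M+7\Lambda$ that has the following property. Put
\[
 \lambda(c):=\mu(c)+\frac1b,\qquad\Theta(\pi):=\sum_c\pi(c)\min\Bigl\{1,\frac{p\,\pi(c)}{\lambda(c)}\Bigr\}.
\]
Let $y\sim\mu$, and let $W$ be any jointly distributed random variable with at most $e^\sigma$ values, where $m\le\sigma\le\Lambda$. Then the conditional law $\mu_W$ of $y$ given $W$ satisfies
\begin{enumerate}[label=\textup{(\roman*)}]
 \item $\bar h(\mu)-\E\bar h(\mu_W)\le3\alpha\sigma/(\delta\ell)$;
 \item $\E\Theta(\mu_W)\le2m+48\sigma\log k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define
\[
 \Omega(\pi):=\frac{\Phi(\pi)}{\log k}-\frac{\delta\ell}\alpha\,\bar h(\pi).
\]
By Lemma~\ref{lem:potential}, $|\Omega(\pi)|\le\Lambda$ for all large $\pi$. Let $\mu$ maximize $\Omega+H_\infty$ on the compact set of large distributions. Comparison with the uniform distribution on $\C$ gives $H_\infty(\mu)\ge\log|\C|-2\Lambda\ge\ell\log M+7\Lambda$.

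If a value $w$ of $W$ has probability at least $e^{-2\sigma}$, then $H_\infty(\mu_w)\ge H_\infty(\mu)-2\sigma$. So $\mu_w$ is large, and maximality gives $\Omega(\mu_w)\le\Omega(\mu)+2\sigma$. The other values have total probability at most $e^{-\sigma}\le e^{-m}$, and $|\Omega|=O(n)$ for every distribution. It follows that
\[
 \E\Omega(\mu_W)-\Omega(\mu)\le3\sigma.
\]
Both $\Phi$ and $-\bar h$ are convex, and $\E\mu_W=\mu$. The two terms of $\Omega$ therefore contribute nonnegatively to the left-hand side. This proves (i), and it also gives
\begin{equation}\label{eq:gap}
 \E\sum_cB\bigl(\mu_W(c),\mu(c)\bigr)=\E\Phi(\mu_W)-\Phi(\mu)\le3\sigma\log k,
\end{equation}
where $B(t,t_0):=\varphi(t)-\varphi(t_0)-\varphi'(t_0)(t-t_0)\ge0$.

The cells with $\mu_W(c)\le2\mu(c)$ contribute at most $2pn=2m$ to $\Theta(\mu_W)$. For $t>2t_0$, the formula for $\varphi''$ gives
\[
 B(t,t_0)\ge\frac{(t-t_0)^2}{2(t+1/M)}\ge\frac t{16}\min\{1,Mt\}.
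\]
Since $p/\lambda(c)\le pb\le M$, part (ii) follows from \eqref{eq:gap}.
\end{proof}

\subsection{Two Channels}

Fix $\mu$ as in Lemma~\ref{lem:regular}, and let $y\sim\mu$. We consider two random observations of $y$.

A \emph{codeword observation} is generated as follows. Choose $S=(i_1,\ldots,i_m)\in[n]^m$ uniformly, and let $U$ be the sequence of cells of $y$ at these coordinates. Draw $x$ from $\mu$ conditioned on containing the cells of $U$. Only $x$ is observed. For every fixed $S$ the law of $x$ is $\mu$, so \emph{$x$ is independent of $S$}.

A \emph{Poisson observation} is a family $Z=(Z(c))_c$ whose entries, given $y$, are independent Poisson variables with means $\lambda(c)+p\mathbf 1_{c\in y}$. Let $Q$ be the law of independent Poisson variables with means $\lambda(c)$.

\begin{lemma}\label{lem:compare}
Let $V$ be a discrete random variable, and let both observations be generated independently of $V$ given $y$. Write $Q_V$ for the conditional law of $Z$ given $V$. Then
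\[
 I(V;x)\le\E D(Q_V\,\|\,Q)+m\bigl(h_V(0)-h_V(m)\bigr)+O(m\log\log k).
\]
\end{lemma}

\begin{proof}
Put $a(c)=\mathbb P(c\in y\mid V)$. Let $c_1=(i_1,y(i_1))$, which is a uniformly random cell of $y$, and set
\[
 A:=\E\log\Bigl(1+\frac{p\,a(c_1)}{\lambda(c_1)}\Bigr).
\]
We compare both sides with $mA$.

Given $V$, apply the variational inequality $D(Q_V\|Q)\ge\E_{Q_V}f-\log\E_Qe^f$ to the function $f(Z)=\sum_cZ(c)\log(1+pa(c)/\lambda(c))$. Here $\E_{Q_V}Z(c)\ge pa(c)$ and $\log\E_Qe^f=p\sum_ca(c)=m$. Averaging over $V$ gives
\begin{equation}\label{eq:ideal}
 \E D(Q_V\,\|\,Q)\ge mA-m.
\end{equation}

For the codeword observation, $V$ and $x$ are independent given $U$. Given $x$, the variables $U$ and $S$ determine each other. Using also \eqref{eq:chain} and the independence of $S$ and $x$, we obtain
\begin{equation}\label{eq:real}
\begin{aligned}
 I(V;x)&=I(V;U)-I(V;S\mid x)\\
 &\le m\bigl(h(0)-h_V(m)\bigr)-m\log n+mH(i_1\mid x,V).
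\end{aligned}
\end{equation}
Define
\[
 g(c):=\frac{p\,a(c)}{\lambda(c)+p\,a(c)},\qquad N:=\sum_{c\in x}g(c).
\]
Then $g/N$ is a probability distribution on the cells of $x$, and it is determined by $(x,V)$. Since $c_1\in x$, we have $H(i_1\mid x,V)\le\E\log(N/g(c_1))$. Substitute this in \eqref{eq:real}, and use $h(0)=-\E\log\mu(c_1)$, $h_V(0)=-\E\log a(c_1)$, and $pn=m$. The result is
\begin{equation}\label{eq:real2}
 \frac{I(V;x)}m\le A+h_V(0)-h_V(m)+\E\log\frac{\lambda(c_1)}{\mu(c_1)}+\log\frac{\E N}m.
\end{equation}
As $\sum_c\lambda(c)=2n$, Jensen's inequality gives $\E\log(\lambda(c_1)/\mu(c_1))\le\log2$.

It remains to bound $\E N$. Draw $y'$ from the conditional law of $y$ given $V$, using fresh randomness. Let $\nu$ and $\nu'$ be the conditional laws of $y$ and $y'$ given $U$. Given $U$, the word $x$ has law $\nu$ and is independent of $V$, while $\E[a(c)\mid U]=\nu'(c)$. Since $g(c)\le\min\{1,pa(c)/\lambda(c)\}$, we get
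\[
 \E[N\mid U]\le\sum_c\nu(c)\min\Bigl\{1,\frac{p\,\nu'(c)}{\lambda(c)}\Bigr\}\le\Theta(\nu)+\Theta(\nu').
\]
The last step replaces both $\nu(c)$ and $\nu'(c)$ by the larger of the two. For each fixed $S$, both $y$ and $y'$ have law $\mu$, and $U$ takes at most $b^m$ values. Lemma~\ref{lem:regular}(ii), with $\sigma=\alpha m\log k$, therefore applies to each of them and gives $\E N=O(m\log^2k)$. Combining this with \eqref{eq:ideal} and \eqref{eq:real2} proves the lemma.
\end{proof}

\subsection{The Agreements Remain Hidden}

Let $X=(x_1,\ldots,x_s)$ consist of codeword observations that are independent given $y$, and let $S_1,\ldots,S_s$ be their coordinate sequences. We refer to the $sm=\ell$ entries of these sequences as the \emph{planted coordinates}.

\begin{lemma}\label{lem:hidden}
Each planted coordinate $i$ satisfies $I(i;X)\le(0.03\,\eps\delta+o(1))\log k$.
\end{lemma}

\begin{proof}
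Put $P=\lfloor\eps\delta^2\ell/(100\alpha^2)\rfloor$, so that $m=o(P)$ and $\alpha P\log k\le\Lambda$. Applying Lemma~\ref{lem:regular}(i) for each fixed choice of $P$ coordinates and averaging, we find
\begin{equation}\label{eq:flat}
 h(0)-h(P)\le0.03\,\eps\delta\log k.
\end{equation}

Choose $\tau$ uniformly from $\{P,\ldots,2P-1\}$, and let $\Pi$ consist of $\tau$ together with $\tau$ fresh pins of $y$. Let $Z_1,\ldots,Z_s$ be fresh Poisson observations. For $0\le v\le s$, define
\[
 \Delta_v:=\E D\bigl(\operatorname{Law}(x_1,\ldots,x_v,Z_{v+1},\ldots,Z_s\mid\Pi)\,\big\|\,\mu^{\otimes v}\otimes Q^{\otimes(s-v)}\bigr).
\]

We first bound $\Delta_0$. Let $\rho$ be the conditional law of $y$ given $\Pi$. The likelihood ratio of Poisson variables gives
\[
 \Delta_0=\E\log\E_{y'\sim\rho}\Bigl[e^{-\ell}\prod_{c\in y'}\Bigl(1+\frac p{\lambda(c)}\Bigr)^{Z_1(c)+\cdots+Z_s(c)}\Bigr].
\]
The sum $Z_1+\cdots+Z_s$ splits into a background with means $s\lambda(c)$ and an independent signal. The signal consists of the cells of $y$ at a Poisson number, with mean $\ell$, of uniform coordinates. By Jensen's inequality we may move the expectation over the background inside the logarithm. For every $y'$ it contributes the factor $e^{spn}=e^\ell$. Since $p/\lambda(c)\le M$, this leaves $\Delta_0\le\E\Psi(\rho)$.

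Given $\tau$ and the pinned coordinates, $\Pi$ has at most $e^{2\Lambda}$ values. With probability at least $1-e^{-2\Lambda}$, it therefore takes a value of conditional probability at least $e^{-4\Lambda}$, and then $\rho$ is large. Lemma~\ref{lem:projection} and the trivial bound on $\Psi$ give $\Delta_0=o(\ell\log k)$.

Next we replace the observations one at a time. Fix $v\in[s]$, and put
\[
 V'=(x_1,\ldots,x_{v-1},Z_{v+1},\ldots,Z_s),\qquad V=(\Pi,V').
\]
The chain rule, with the $v$-th observation taken last, gives
\[
 \Delta_v-\Delta_{v-1}=I(V;x_v)-\E D(Q_V\,\|\,Q).
\]
Moreover, by telescoping,
\[
 h_V(0)-h_V(m)=\frac1P\sum_{j=P}^{2P-1}\bigl(h_{V'}(j)-h_{V'}(j+m)\bigr)\le\frac{m\log b}P=o(1).
\]
Lemma~\ref{lem:compare} thus yields $\Delta_v-\Delta_{v-1}\le O(m\log\log k)$. Summing over $v$, we conclude that
\[
 I(\Pi_P;X)\le I(\Pi;X)\le\Delta_s=o(\ell\log k).
\]
On the other hand, \eqref{eq:chain} and monotonicity give $I(\Pi_P;X)\ge Ph(P)-Ph_X(m)-m\log b$. Hence
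\begin{equation}\label{eq:posterior}
 h_X(m)\ge h(P)-o(\log k).
\end{equation}

Finally, let $X'=(x_2,\ldots,x_s)$, and let $U_1$ be the sequence of cells used to generate $x_1$. Recall that $S_1$ is independent of $x_1$, and that $x_1$ is independent of $X'$ given $U_1$. Using \eqref{eq:chain} once more,
\[
 I(S_1;X)=I(S_1;X'\mid x_1)\le I(U_1,x_1;X')=I(U_1;X')\le m\bigl(h(0)-h_X(m)\bigr).
\]
The entries of $S_1$ are independent, so the sum of their mutual informations with $X$ is at most $I(S_1;X)$. By symmetry, every planted coordinate $i$ satisfies $I(i;X)\le h(0)-h_X(m)$. The lemma follows from \eqref{eq:flat} and \eqref{eq:posterior}.
\end{proof}

\section{Proof of the Main Upper Bound}\label{sec:proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $f$ be the average, over the $\ell$ planted coordinates, of their conditional laws given $X$. Each planted coordinate is uniform on $[n]$. So Lemma~\ref{lem:hidden} and the convexity of relative entropy give
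\[
 \E\sum_{i\in[n]}f(i)\log\bigl(nf(i)\bigr)\le(0.03\,\eps\delta+o(1))\log k.
\]
Call $i\in[n]$ \emph{crowded} if $nf(i)>k^{\delta/4}$. The negative terms in the sum add up to at least $-1$. Therefore the expected $f$-measure of the crowded coordinates is at most $0.12\,\eps+o(1)$.

Put $r=\lceil k^{1-\delta/2}\rceil$. Given $X$, draw $r$ independent copies of $(y,S_1,\ldots,S_s)$ from their conditional law, and call the resulting words $y_1,\ldots,y_r$. Each copy, together with $X$, has the original joint law. In particular, $y_j$ agrees with some word of $X$ at each of its planted coordinates.

Consider a uniformly chosen entry among the $r\ell$ planted coordinates of the copies. It is crowded with probability at most $0.12\,\eps+o(1)$. It equals another entry of the same copy with probability at most $\ell/n=1/k$. If it takes a value $i$ that is not crowded, then it equals an entry of another copy with conditional probability at most
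\[
 r\ell f(i)\le rk^{\delta/4-1}=o(1).
\]
Thus the expected number of distinct planted coordinates is at least $(1-\eps/4)r\ell$.

For a single codeword observation, summing over the at most $b^m$ restrictions to $S$ gives $\mathbb P(x=y)\le b^me^{-H_\infty(\mu)}\le e^{-\Lambda}$. Hence the sets $\{x_1,\ldots,x_s\}$ and $\{y_1,\ldots,y_r\}$ are disjoint with probability at least $1-rse^{-\Lambda}=1-o(1)$. Since $s=o(r)$, there is an outcome in which they are disjoint and collide in at least
\[
 (1-\eps/2)r\ell\ge(1-\eps)(r+s)\ell
\]
coordinates. They form an efficient pair, contrary to our assumption on $\C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:collide}]
Choose $\alpha'>\alpha$ and $\beta'$ with $\alpha'-2<\beta'<\beta$. Then choose $0<\eps<1/2$ so small that
\begin{equation}\label{eq:budget}
 \frac{\beta'}{(1-\eps)\beta}+2\eps+\frac{4\alpha\eps}{\beta'}<1.
\end{equation}
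Put $\kappa=\lfloor\eps k\rfloor$, so that $b\le\kappa^{\alpha'}$ for large $k$. Let $\ell$ be the largest multiple of $\kappa!$ not exceeding $\beta n/(\beta'k)$.

We select pairs of sets one after another, always from the words not yet used. A coordinate is \emph{covered} once a selected pair collides in it. As long as at most $k$ words have been used, at least $k^{\beta n/k}-k\ge\kappa^{\beta'\ell}$ words remain. If at least $\kappa\ell$ coordinates are uncovered, restrict the unused words to exactly $\kappa\ell$ of them. If two restrictions coincide, those two words form an $(\ell,\eps)$-efficient pair on these coordinates. Otherwise Proposition~\ref{prop:key}, applied with $\kappa,\alpha',\beta'$, supplies such a pair.

Each selected pair has at most $\kappa/(1-\eps)\le2\eps k$ words, and it covers at least $(1-\eps)\ell$ new coordinates per word. So the number of words used never exceeds
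\[
 \frac n{(1-\eps)\ell}\le\frac{\beta'k}{(1-\eps)\beta}+1<k,
\]
and the process continues until fewer than $\kappa\ell\le\eps\beta n/\beta'$ coordinates are uncovered.

Divide the uncovered coordinates, if there are any, into at most $2\alpha\eps k/\beta'+2$ blocks of length at most $\beta n/(2\alpha k)$. The words have at most $k^{\beta n/(2k)}$ restrictions to each block. Lemma~\ref{lem:pigeon}, applied to the unused words, gives one more pair that collides in all the blocks and has at most $2\alpha\eps k/\beta'+3$ words.

Now merge the pairs into two sets, each time adding the larger member of a pair to the currently smaller set and the other member to the other set. The resulting sets are disjoint and collide in every coordinate. Their sizes differ by at most the number of words in the largest pair. Twice the size of either set is therefore at most
\[
 \Bigl(\frac{\beta'}{(1-\eps)\beta}+2\eps+\frac{4\alpha\eps}{\beta'}\Bigr)k+7,
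\]
which is at most $k$ for large $k$, by \eqref{eq:budget}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound follows from \eqref{eq:random}. For the upper bound, write $b=k^a$ with $a\ge2+\eps$. If $a\ge2+4/\eps$, then $a\le(1+\eps/2)(a-2)$, and \eqref{eq:singleton} gives the result for large $k$.

Otherwise, let $\alpha$ be the least multiple of $\eps^2/2$ with $\alpha\ge a$, and put $\beta=\alpha-2+\eps^2/2$. Only finitely many pairs $(\alpha,\beta)$ arise, so Theorem~\ref{thm:collide} holds for all of them once $k$ is large. No coordinate separates a set of $k$ words that contains two disjoint sets colliding everywhere. Hence $T_{b,k}(n)<k^{\beta n/k}$ for large $n$. Since $\beta\le a-2+\eps^2\le(1+\eps)(a-2)$, we obtain
\[
 R_{b,k}\le\frac{\beta\log k}k\le\frac{1+\eps}k\log\frac b{k^2}.\qedhere
\]
\end{proof}

\section{Conclusion and Future Directions}\label{sec:conclusion}

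We have shown that random coding gives the asymptotically exact rate of $(b,k)$-hash codes for all $b\ge k^{2+\eps}$. Two related rates follow at once. In both, $\alpha>2$ is fixed.

A code is \emph{$(w,w)$-separating} if no two disjoint sets of at most $w$ words collide in every coordinate. For random words, a given pair of sets collides everywhere with probability at most $(w^2/b)^n$, so the deletion method achieves the rate $\log(b/w^2)/(2w-1)$. Together with Theorem~\ref{thm:collide} for $k=2w$, this shows that the optimal rate for $b=\lfloor w^\alpha\rfloor$ is
\[
 (\alpha-2+o(1))\frac{\log w}{2w}.
\]

Next fix $0\le\theta<1$, and require every $k$ words to be separated in more than $\theta n$ coordinates, as in the generalized trifference problem. Deleting $\lfloor\theta n\rfloor$ coordinates from such a code leaves a $(b,k)$-hash code, so its rate is at most $(1-\theta)R_{b,k}$. A random $k$-tuple violates the requirement with probability at most $2^n(k^2/b)^{(1-\theta)n}$. For $b=\lfloor k^\alpha\rfloor$, the optimal rate is therefore
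\[
 (1-\theta)(\alpha-2+o(1))\frac{\log k}k.
\]

We have not tried to optimize the error term, and it would be interesting to know whether $(k-1)R_{b,k}-\log(b/k^2)$ stays bounded when $b\ge k^2$ is polynomial in $k$. The method relies on adding up the collisions of many small groups of words. This is wasteful when $b$ is far below $k^2$, because most coordinates then contain many collisions already. In particular, for $b=k$ the bounds \eqref{eq:random} and \eqref{eq:km} differ by a factor of order $k^2$, and closing that gap remains open.

\end{document}
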